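\documentclass[10pt]{amsart}
\usepackage{amssymb}
\usepackage{enumerate}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{thm*}{Theorem}
\newtheorem{cor*}[thm*]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\rd}{\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\arsinh}{arsinh}

\title[Global uniqueness for a fractional Calder\'on problem]{Global uniqueness from data on a flat or spherical boundary for a fractional Calder\'on problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove global uniqueness theorems for fractional powers of Schr\"odinger operators in dimension $n\geq 3$, with sources and measurements on the boundary. In the half-space, the Dirichlet-to-Neumann operator determines every bounded, compactly supported, subcritical potential, on both sides of the boundary. For other domains, it determines the potential inside any sphere near which the potential vanishes and the domain is a half-space or a ball with orthogonal boundary. Sources and measurements may be confined to small disjoint sets. The proof continues the kernel of the Dirichlet-to-Neumann operator to a second sheet, where the leading singularity caused by the potential is linear in the potential.
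\end{abstract}

\maketitle

Calder\'on's problem \cite{cal80} is to recover the coefficients of an elliptic equation from the Cauchy data of its solutions. For the Schr\"odinger equation it was solved in two stages. The Dirichlet-to-Neumann operator was first shown to determine the Taylor series of the coefficients at the boundary \cite{kv84}. Sylvester and Uhlmann \cite{su87} then proved that in dimension $n\geq3$ it determines the potential itself. Isakov \cite{isa07} treated partial data when the inaccessible boundary is flat or spherical, and a solution of the smooth anisotropic problem has recently been announced \cite{oai26}.

For fractional operators, global uniqueness is known in great generality if the data are given on open subsets of the ambient space. This theory began with \cite{gsu20} and covers rough potentials \cite{rs20} as well as metrics \cite{fgku25,fgkrsu25,fku26}. Ghosh \cite{gho22} moved the measurements to the boundary, but kept the sources in an exterior open set. These results rest on unique continuation from open sets, which does not apply to data on a hypersurface.

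Gimperlein and Goffeng \cite{gg26} posed the problem in which both sources and measurements lie on the boundary. For $\alpha\in(0,1)$ and a domain $\Omega\subset\R^n$, they consider functions $u$ supported in $\overline\Omega$ which solve
\begin{equation}\label{bvp}
(\Delta+V)^\alpha u=0 \ \text{ in }\Omega,\qquad (d^{1-\alpha}u)|_{\partial\Omega}=f .
\end{equation}
Here $\Delta$ is the nonnegative Laplacian and $d$ is the distance to $\partial\Omega$. The data are given by Grubb's Dirichlet-to-Neumann operator \cite{gru18},
$$\Lambda_{\alpha,V}f=\alpha\,\partial_\nu(d^{1-\alpha}u)|_{\partial\Omega},$$
with $\nu$ the inner normal. They prove that the symbol of $\Lambda_{\alpha,V}$ determines the Taylor series of $V$ at $\partial\Omega$, and hence determines analytic potentials. We know of no other published result on the interior values of $V$ for this problem.

This article takes the second step, from boundary determination to global uniqueness, when part of the boundary is flat or spherical. We call $V$ \emph{admissible} if it is real, bounded, measurable and compactly supported in $\R^n$, and subcritical in the sense that $\Delta+V\geq c\Delta$ for some $c>0$. The last condition holds, for instance, if $V\geq0$. For rough potentials and arbitrary open sets, the part of $\Lambda_{\alpha,V}$ which we use is defined in Section \ref{sec:setup}. Our main result is:

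\begin{thm*}\label{main}
Let $n\geq3$ and $\alpha\in(0,1)$. Let $\Omega_0$ be a half-space or a ball, with boundary $\Sigma$, and let $B$ be an open ball whose boundary meets $\Sigma$ orthogonally. For $j=1,2$, let $\Omega_j\subset\R^n$ be open and $V_j$ admissible, with Dirichlet-to-Neumann operator $\Lambda_j$. Assume that for some open neighborhood $N$ of $\partial B$,
\begin{equation}\label{model}
\Omega_j\cap N=\Omega_0\cap N,\qquad V_j|_N=0 .
\end{equation}
Let $\Gamma,\Gamma'$ be nonempty open subsets of the component of $\Sigma\cap N$ which contains $\Sigma\cap\partial B$. If
$$\Lambda_1f=\Lambda_2f\ \text{ on }\Gamma'\setminus\supp f\qquad\text{for all } f\in C_c^\infty(\Gamma),$$
then $V_1=V_2$ almost everywhere in $B$.
\end{thm*}

Away from the sphere $\partial B$, the domains and potentials are arbitrary and unknown. In particular, the potentials may be large, discontinuous, and nonzero at the boundary. The sets $\Gamma$ and $\Gamma'$ may be disjoint. The conclusion also holds in the part of $B$ outside the domain, which is invisible when $\alpha=1$.

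\begin{cor*}\label{cor}
Let $n\geq3$ and $\alpha\in(0,1)$. Within each of the following classes of admissible potentials, $\Lambda_{\alpha,V}$ determines $V$ on all of $\R^n$.
\begin{enumerate}[\rm(a)]
\item All admissible $V$, if $\Omega$ is the half-space $\R^n_+$ or coincides with it outside a compact set.
\item Those supported in $B_R=\{|x|<R\}$, if $\Omega\cap B_R=\R^n_+\cap B_R$.
\item Those vanishing near a given hyperplane through the center of $\Omega$, if $\Omega$ is a ball.
\end{enumerate}
\end{cor*}

Part (a) solves the problem in the model geometry of \cite[Section 3]{gg26}. Part (b) applies to smooth bounded domains with a flat face, and to every admissible potential with compact support in a half-ball $\Omega$. We do not settle the problem for an arbitrary potential in an arbitrary bounded domain; see Remark \ref{limits}.

Our proof uses neither complex geometrical optics solutions nor Runge approximation. We move the source point $z$ along a curve in the complexification of $\Sigma$, chosen so that the distance $|x-z|$ changes sign for all $x\in B$ at once. The kernel of $\Lambda_{\alpha,V}$ can be continued along this curve, because the potential does not depend on the extra variable of the extension problem \cite{cs07,st10}. At the end of the curve the kernel has a new singularity. Its coefficient is an explicit linear transform of $V$ (Theorem \ref{sheet}), which we prove to be injective. The continuation uses the complex scaling of Aguilar and Combes \cite{ac71}, applied in the extension variable. The linearity of the singularity is akin to the validity of the Born approximation at high energy \cite{fad56}. Differentiation along rigid motions, used in the last step, is familiar from support theorems for the Radon transform \cite{str82}.\\

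\noindent\emph{Notation:} We write $x=(x',x_n)\in\R^n$ and $X=(x,y)\in\R^n\times[0,\infty)$, and identify $x$ with $(x,0)$. For a complex vector $\xi$ we set $\xi^2=\sum_j\xi_j^2$. All pairings are bilinear. Powers and roots are principal branches unless they are defined by continuation.

\section{Set-up and outline}\label{sec:setup}

Until Section \ref{sec:det} we consider one open set $\Omega$ and one admissible potential $V$ which satisfy \eqref{model}. We put $\Sigma_N=\Sigma\cap N$. Choose coordinates in which $0\in\Sigma$ and $\nu(0)=e_n$. Then
$$\Omega_0=\{\delta>0\},\qquad \delta(x)=x_n-\tfrac\kappa2|x|^2,\qquad \nu(p)=e_n-\kappa p\quad(p\in\Sigma),$$
where $\kappa\geq0$ is the curvature of $\Sigma$. The function $\delta$ does not depend on the choice of origin, and $\delta=d+O(d^2)$ in $\Omega$ near $\Sigma_N$.

Let $A=\Delta+V$ and $P=A^\alpha$. Denote by $D^\alpha(\Omega)$ the completion of $C_c^\infty(\Omega)$ in the norm $\|\Delta^{\alpha/2}u\|_{L^2}$. Admissibility and Hardy's inequality give $c\Delta\leq A\leq C\Delta$. By the L\"owner--Heinz inequality, the form of $P$ is therefore bounded and coercive on $D^\alpha(\Omega)$.

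For $f\in C_c^\infty(\Sigma_N)$ we set
$$u_f(x)=c_n\,\delta_+(x)^\alpha\int_\Sigma\frac{f(z)}{|x-z|^n}\,\rd S(z),\qquad c_n=\frac{2}{|S^{n-1}|}.$$
In $\Omega_0$ this is $\delta^{\alpha-1}$ times the harmonic extension of $f$. It is the known solution of \eqref{bvp} for $\Omega=\Omega_0$ and $V=0$, see \cite{bog99,gho22}. Let $\chi\in C_c^\infty(N)$ equal $1$ near $\supp f$. We say that $u$ solves \eqref{bvp} if
$$u\in\chi u_f+D^\alpha(\Omega)\qquad\text{and}\qquad \langle u,P\varphi\rangle=0\ \text{ for all }\varphi\in C_c^\infty(\Omega).$$
The pairing is defined because $P\varphi$ is bounded near $\supp f$, see \eqref{Ebound}. A solution is unique by coercivity, and we construct it in Lemma \ref{solution}. Only the following values of the Dirichlet-to-Neumann operator will be used:
\begin{equation}\label{DN}
\Lambda_{\alpha,V}f(z)=\alpha\lim_{t\to0^+}t^{-\alpha}u(z+t\nu(z)),\qquad z\in\Sigma_N\setminus\supp f .
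\end{equation}
If $\Omega$ is smooth and bounded and $V$ is smooth, the solution of \cite{gru15,gru18} lies in $d^{\alpha-1}C^\infty(\overline\Omega)$. It differs from $\chi u_f$ by an element of $d^\alpha C^\infty(\overline\Omega)\subset D^\alpha(\Omega)$. Hence it is our solution, and \eqref{DN} agrees with the operator in \cite{gg26}.

The proof of Theorem \ref{main} has five steps.\\

\noindent\textbf{Step 1: Poisson kernel (Subsection \ref{step1}).} We construct the extension $\widetilde U_z(x,y)$ of the solution with a point source at $z\in\Sigma_N$. It differs from an explicit function $U_z$ by a function of finite energy.\\

\noindent\textbf{Step 2: Kernel of $\Lambda_{\alpha,V}$ (Subsection \ref{step2}).} Green's formula expresses the kernel $k(z,z')$ through $U_z$ and $\widetilde U_{z'}$. Its main part is
$$\int V\,U_z\,\widetilde U_{z'}\,y^{1-2\alpha}\,\rd x\,\rd y,$$
in which the dependence on $z$ is explicit.\\

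\noindent\textbf{Step 3: Complex scaling (Subsection \ref{step3}).} We replace $y$ by $\lambda y$ with $\re\lambda>0$ and estimate $\widetilde U_{z'}$ as $\lambda\to i$. In this limit the extension equation turns into a wave equation.\\

\noindent\textbf{Step 4: The second sheet (Subsection \ref{step4}).} We continue $k(z,z')$ along a complex curve which starts on $\Sigma\cap\partial B$ and ends at $z'\in\Sigma\cap\partial B$. At the endpoint, the contribution of $V$ blows up with coefficient
\begin{equation}\label{transform}
\int_B V(x)\,\frac{\mathrm e^{2i\alpha\vartheta(x,z')}}{(e\cdot(x-z'))^{n-1}}\,\rd x .
\end{equation}
Here $e$ is the unit vector pointing from $z'$ to the center of $B$, and $\vartheta(x,z')\in(0,\pi)$ is the angle between $x-z'$ and $\nu(z')$.\\

\noindent\textbf{Step 5: Determination of $V$ (Section \ref{sec:det}).} Small motions of $B$ reduce \eqref{transform} to integrals along the normal lines of $\Sigma$. These determine all moments of $V$ on each line, because no Taylor coefficient of $(\frac{1+\zeta}{1-\zeta})^\alpha$ vanishes. The same function governs boundary determination in \cite[Proposition 3.1]{gg26}.

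\section{The kernel of $\Lambda_{\alpha,V}$ and its continuation}

\subsection{Step 1: Poisson kernel}\label{step1}
Let $\rd m=y^{1-2\alpha}\rd x\,\rd y$, and let $\HH$ be the completion of $C_c^\infty(\R^n\times[0,\infty))$ in the norm $\|\Psi\|=\|\nabla\Psi\|_{L^2(\rd m)}$. Hardy's inequality in $x$ gives
\begin{equation}\label{hardy}
\|\Psi\|_{L^2(K\times\R_+,\rd m)}\leq C_K\|\Psi\|\qquad\text{for compact }K\subset\R^n .
\end{equation}
The form
$$b_V(\Phi,\Psi)=\int(\nabla\Phi\cdot\nabla\Psi+V\Phi\Psi)\,\rd m$$
is thus bounded and coercive on $\HH$. The trace at $y=0$ maps $\HH$ onto $D^\alpha(\R^n)$. We write $\HH^0$ for its kernel and $\HH_\Omega$ for the preimage of $D^\alpha(\Omega)$.

We use the extension theorem of \cite{cs07,st10} in the following form. For $\varphi\in C_c^\infty(\R^n)$, the function
$$E\varphi(\cdot,y)=\frac{y^{2\alpha}}{4^\alpha\Gamma(\alpha)}\int_0^\infty \mathrm e^{-y^2/4t}\,\mathrm e^{-tA}\varphi\,\frac{\rd t}{t^{1+\alpha}}$$
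lies in $\HH$ and has trace $\varphi$. There is $c_\alpha>0$ such that $b_V(\Phi,E\varphi)=c_\alpha\langle\tr\Phi,P\varphi\rangle$ for all $\Phi\in\HH$.

In $N\setminus\supp\varphi$, the function $\mathrm e^{-tA}\varphi$ solves the free heat equation with zero initial values, and it is bounded in $L^2$. By interior estimates it is $O(\min(t,1))$ there, locally uniformly. As $P\varphi=\Gamma(-\alpha)^{-1}\int_0^\infty(\mathrm e^{-tA}\varphi-\varphi)t^{-1-\alpha}\rd t$, we obtain
\begin{equation}\label{Ebound}
|E\varphi|\leq Cy^{2\alpha},\qquad |P\varphi|\leq C\qquad\text{locally uniformly in }N\setminus\supp\varphi .
\end{equation}

We now set $\delta(X)=x_n-\frac\kappa2|X|^2$ and define, for $z\in\Sigma$,
$$\Theta(X)=\Big(\frac{\delta(X)+\sqrt{\delta(X)^2+y^2}}{2}\Big)^{\alpha},\qquad U_z(X)=\frac{\Theta(X)}{|X-z|^{n}} .$$
The trace of $U_z$ is $\delta_+^\alpha|x-z|^{-n}$. For $\kappa=0$, $\Theta$ is the standard homogeneous solution $\Theta_0$ of the mixed problem
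$$\operatorname{div}(y^{1-2\alpha}\nabla\Theta_0)=0,\qquad \Theta_0|_{y=0,\,x_n\leq0}=0,\qquad y^{1-2\alpha}\partial_y\Theta_0|_{y=0,\,x_n>0}=0,$$
see e.g.\ \cite{krs16}. For every $\kappa$ we have $U_0(X)=|X|^{2\alpha-n}\Theta_0(X/|X|^2-\frac\kappa2e_n)$. This is a Kelvin transform, and Kelvin transforms preserve $b_0$. Since the origin is an arbitrary point of $\Sigma$, we conclude that
\begin{equation}\label{Uz}
b_0(U_z,\Phi)=0\quad\text{for all }\Phi\in\HH_{\Omega_0}\text{ with compact support not containing }z .
\end{equation}
Moreover, $U_z$ has finite energy outside every neighborhood of $z$.

By a \emph{cutoff at} $z\in\Sigma_N$ we mean a function $\chi\in C_c^\infty(\R^{n+1})$ which equals $1$ near $z$ and satisfies $\supp\chi\cap\{y=0\}\subset N$. Define
\begin{align*}
\omega_z(\chi,\Psi)&=\int(U_z\nabla\Psi-\Psi\nabla U_z)\cdot\nabla\chi\,\rd m,\\
S_z(\Psi)&=\omega_z(\chi,\Psi)+\int V\chi\,U_z\Psi\,\rd m .
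\end{align*}
Both integrands vanish near $z$, so $S_z$ is a bounded functional on $\HH$. Let $W_z\in\HH_\Omega$ be the solution of $b_V(W_z,\Psi)=-S_z(\Psi)$ for all $\Psi\in\HH_\Omega$, and put
$$\widetilde U_z=\chi U_z+W_z .$$
If $\chi'$ is another cutoff at $z$, then $(\chi-\chi')U_z\in\HH_\Omega$ and, by \eqref{Uz}, $b_V((\chi-\chi')U_z,\cdot)$ is the difference of the two functionals $S_z$. Hence $\widetilde U_z$ does not depend on $\chi$.

Let $\zeta$ be smooth, with $\zeta=0$ near $z$ and $\zeta=1$ outside a small ball around $z$. Applying \eqref{Uz} to $\Phi=\zeta\chi\Psi$ gives Green's formula
\begin{equation}\label{green}
b_V(\zeta\chi U_z+W_z,\Psi)=\omega_z(\zeta,\Psi),\qquad\Psi\in\HH_\Omega .
\end{equation}

\begin{lem}\label{solution}
For $f\in C_c^\infty(\Sigma_N)$, the function $u=c_n\int f(z)\tr\widetilde U_z\,\rd S(z)$ solves \eqref{bvp}.
\end{lem}

\begin{proof}
We may use one cutoff for all $z\in\supp f$. Then $W_z$ is continuous in $z$, and $u\in\chi u_f+D^\alpha(\Omega)$. Let $\varphi\in C_c^\infty(\Omega)$. Apply \eqref{green} with $\Psi=E\varphi$ and with $\zeta$ rescaled so that $\nabla\zeta$ is supported where $|X-z|\sim r$. This region has measure $O(r^{n+2-2\alpha})$. On it $U_z=O(r^{\alpha-n})$, and $E\varphi=O(r^{2\alpha})$ by \eqref{Ebound}. Both functions are solutions there, so Caccioppoli's inequality yields $\omega_z(\zeta,E\varphi)=O(r^\alpha)$. The left side of \eqref{green} tends to $c_\alpha\langle\tr\widetilde U_z,P\varphi\rangle$ as $r\to0$, because $\tr U_z$ is integrable near $z$. Hence $\langle\tr\widetilde U_z,P\varphi\rangle=0$, and it remains to integrate in $z$.
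\end{proof}

\subsection{Step 2: Kernel of $\Lambda_{\alpha,V}$}\label{step2}
We first identify the right side of \eqref{green} with the Neumann trace. The expansion used here is standard, compare \cite{dfv22,krs16}.

\begin{lem}\label{flux}
Let $z\in\Sigma_N$ and $\Psi\in\HH_\Omega$. Suppose that $b_0(\Psi,\Phi)=0$ for all $\Phi\in\HH_\Omega$ supported in some neighborhood of $z$. Then, for $\zeta$ as above with $1-\zeta$ supported sufficiently close to $z$,
$$\omega_z(\zeta,\Psi)=c_*\lim_{t\to0^+}t^{-\alpha}\Psi(z+t\nu(z),0),\qquad c_*=n\int_{S^n_+}\Theta_0^2\,y^{1-2\alpha}\,\rd S>0 .$$
\end{lem}

\begin{proof}
The left side does not depend on $\zeta$, by \eqref{Uz} and the equation for $\Psi$. Suppose first that $\kappa=0$ and $z=0$. We separate variables in $r=|X|$. The angular operator on $S^n_+$, with weight $y^{1-2\alpha}$ and Dirichlet condition on $\{y=0,\ x_n\leq0\}$, has discrete spectrum. Since $\Theta_0$ is positive, it spans the lowest eigenspace. Finite energy excludes negative powers of $r$, so for small $r$
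$$\Psi=a\,\Theta_0+\sum_{j\geq2}r^{\alpha_j}Y_j(X/r),\qquad \alpha<\alpha_2\leq\alpha_3\leq\dots,$$
with angular eigenfunctions $Y_j$ orthogonal to $\Theta_0$. The sum over $j\geq2$ is $O(r^{\alpha_2})$ in the weighted quadratic mean. Its absolute value is a subsolution after even reflection, so the same bound holds pointwise \cite{fks82}. The limit in the lemma therefore exists and equals $a$.

For radial $\zeta$, only the first term contributes to $\omega_0(\zeta,\Psi)$. The functions $\Theta_0$ and $U_0=r^{-n}\Theta_0$ are homogeneous of degrees $\alpha$ and $\alpha-n$. Hence $\omega_0(\zeta,\Psi)=c_*a\int_0^\infty\zeta'(r)\,\rd r=c_*a$.

If $\kappa>0$, apply the inversion $X\mapsto X^*$ centered at the point $p\in\Sigma$ antipodal to $z$. It maps $\Omega_0$ to a half-space. The associated Kelvin transform preserves the integral defining $\omega_z$, and it takes $U_z$ to $|z-p|^{-n}$ times the flat kernel $U_{z^*}$. The limit in the lemma is also $|z-p|^{-n}$ times the corresponding limit for the transform of $\Psi$. The claim thus follows from the flat case.
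\end{proof}

\begin{prop}\label{kernel}
For $f\in C_c^\infty(\Sigma_N)$ and $z'\in\Sigma_N\setminus\supp f$,
$$\Lambda_{\alpha,V}f(z')=\alpha c_n\int k(z,z')f(z)\,\rd S(z).$$
The kernel $k$ is symmetric, and it is real analytic in each variable off the diagonal. If $\chi$ is a cutoff at $z$ which is constant near $z'$, then
\begin{equation}\label{kformula}
k(z,z')=\frac{\chi(z')}{|z-z'|^{n}}-\frac1{c_*}S_z(\widetilde U_{z'}) .
\end{equation}
\end{prop}

\begin{proof}
The integrands defining $S_z$ vanish near $z'$. So $S_z(\widetilde U_{z'})$ is defined, and Lemma \ref{flux} applies to $W_z$ at the point $z'$. Let $\chi'$ be a cutoff at $z'$. By \eqref{green} at $z'$ and the definition of $W_z$,
$$\omega_{z'}(\zeta,W_z)=b_V(\zeta\chi'U_{z'}+W_{z'},W_z)=-S_z(\widetilde U_{z'}).$$
Therefore $k(z,z'):=\lim_{t\to0^+}t^{-\alpha}\widetilde U_z(z'+t\nu(z'),0)$ is given by \eqref{kformula}. Lemma \ref{flux} shows that this limit commutes with integration against $f$. This proves the formula for $\Lambda_{\alpha,V}$.

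If $\chi$ and $\chi'$ have disjoint supports, \eqref{kformula} reads $k(z,z')=c_*^{-1}b_V(W_z,W_{z'})$, which is symmetric. Finally, for fixed $\chi$ the point $z$ enters \eqref{kformula} only through $|X-z|^{-n}$, evaluated at points $X$ away from $z$. Hence $k$ is real analytic in $z$, and by symmetry in $z'$.
\end{proof}

\subsection{Step 3: Complex scaling}\label{step3}
From now on the origin is a point of $\Sigma_N$. We begin by continuing $\Theta$ in $y$. For $y\in\C$ let $\delta(x,y)=\delta(x)-\kappa y^2/2$.

\begin{lem}\label{theta}
The function $\Theta(x,y)$ extends holomorphically to $\re y>0$ as
\begin{equation}\label{arsinh}
\Theta(x,y)=(y/2)^\alpha\exp\big(\alpha\arsinh(\delta(x,y)/y)\big).
\end{equation}
Let $K\subset\R^n$ and $J\subset(0,\infty)$ be compact, with $J$ an interval. Uniformly for $x\in K$, $|\lambda|=1$ and $\re\lambda>0$, we have $|\Theta(x,\lambda y)|\leq C(1+y)^{2\alpha}$ for $y>0$, and $y\mapsto\Theta(x,\lambda y)$ is bounded in $C^{1/2}(J)$. If $x'\neq0$, then
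\begin{equation}\label{thetalimit}
\Theta(x,y)\to(|x|/2)^\alpha\,\mathrm e^{i\alpha\vartheta(x,0)}\qquad\text{as }y\to i|x| .
\end{equation}
\end{lem}

\begin{proof}
The branch cuts of $\arsinh$ consist of the points $i\sigma$ with $\sigma\in\R$, $|\sigma|\geq1$. For $y=it$, the equation $\delta(x,y)=i\sigma y$ becomes $\frac\kappa2t^2+\sigma t+\delta(x)=0$. Its discriminant is at least $1-2\kappa\delta(x)=|e_n-\kappa x|^2$, so $t$ is real. Thus $\delta(x,y)/y$ avoids the cuts when $\re y>0$, and \eqref{arsinh} is holomorphic there.

We have $\Theta=(G/2)^\alpha$ with $G=\delta+\sqrt{\delta^2+y^2}$, for a continuous branch of the root, and $|\arg G|<\pi$. This gives the growth bound. A continuous square root of a Lipschitz function is $C^{1/2}$, with a corresponding bound. The identity $G\,(\sqrt{\delta^2+y^2}-\delta)=y^2$ bounds $|G|$ from below for $|y|\in J$. The H\"older estimate follows.

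At $y=i|x|$ we have $\delta(x,y)=x_n$, so $\delta/y=-i\cos\vartheta(x,0)$. Since $\arsinh(-i\cos\vartheta)=i(\vartheta-\pi/2)$, we obtain \eqref{thetalimit}.
\end{proof}

For $\re y>0$ and $\re(y/s)>0$ we define the holomorphic function
$$U(s;x,y)=\Theta(x,y)\,s^{-n}\,(1+y^2/s^2)^{-n/2}.$$
For real $z$ and $y>0$ we have $U_z(x,y)=U(|x-z|;x,y)$. The next estimate uses the cancellation in the singularity of $U$.

\begin{lem}\label{dual}
Let $K\subset\R^n$ be compact, $M\geq1$ and $\eps\in(0,1]$. Let $|\lambda|=1$ and $\re\lambda>0$, and let $s:K\to\C$ be measurable with $M^{-1}\leq|s|\leq M$ and $\re(\lambda/s)\geq\eps/M$. Then
\begin{equation}\label{lower}
|1+\lambda^2y^2/s^2|\geq c\,\big(\big|y-|s|\big|+\eps\big)(1+y),\qquad y>0,
\end{equation}
and for all $\Psi\in\HH$,
$$\Big|\int_{K\times\R_+}V(x)\,U(s(x);x,\lambda y)\,\Psi\,\rd m\Big|\leq C\eps^{\frac54-\frac n2}\|\Psi\| .$$
The constants do not depend on $\eps$, $\lambda$ or the function $s$.
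\end{lem}

\begin{proof}
Put $\eta=\lambda y/s$ and write $1+\eta^2=(\eta-i)(\eta+i)$. Each factor has modulus at least $||\eta|-1|$ and at least $\cos(\arg\eta)$. One of them has modulus at least $(1+|\eta|^2)^{1/2}$. This proves \eqref{lower}.

Let $J=[1/(2M),2M]$. For $y\notin J$ we have $|U|\leq C(1+y)^{2\alpha-n}$. This part of the integral is $O(\|\Psi\|)$, by \eqref{hardy} and the Cauchy--Schwarz inequality.

For $y\in J$, fix $x$ and write
$$y^{1-2\alpha}\,U\Psi=h(y)\,q(y),\qquad h=s^{-n}y^{-2\alpha}\Theta(x,\lambda y)\Psi(x,y),\quad q=y\,(1+\lambda^2y^2/s^2)^{-n/2}.$$
By Lemma \ref{theta} and the Sobolev embedding, $\|h\|_{C^{1/2}(J)}\leq C\|\Psi(x,\cdot)\|_{H^1(J)}$. The function $q$ is the derivative of $\frac{s^2}{(2-n)\lambda^2}(1+\lambda^2y^2/s^2)^{1-n/2}$, which is bounded at the endpoints of $J$. So $\int_Jq\,\rd y=O(1)$. Subtracting $h(|s|)$ from $h$ and using \eqref{lower}, we find
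$$\Big|\int_Jhq\,\rd y\Big|\leq C\|h\|_{C^{1/2}(J)}\Big(1+\int_J\big(\big|y-|s|\big|+\eps\big)^{\frac{1-n}2}\rd y\Big).$$
The last integral is $O(1+|\log\eps|)$ for $n=3$ and $O(\eps^{(3-n)/2})$ for $n>3$. In both cases it is $O(\eps^{5/4-n/2})$. Integrating over $x\in K$ and using \eqref{hardy} completes the proof.
\end{proof}

We apply this to $W:=\widetilde U_0-U_0=W_0-(1-\chi)U_0$, which belongs to $\HH$.

\begin{lem}\label{scaling}
There is a holomorphic family $W^\lambda\in\HH$, $\re\lambda>0$, such that $W^\lambda(x,y)=W(x,\lambda y)$ for real $\lambda$, and
$$\|W^\lambda\|\leq C(\re\lambda)^{\frac14-\frac n2}\qquad\text{for }|\lambda|=1 .$$
\end{lem}

\begin{proof}
In $y>0$, $\widetilde U_0$ solves the equation with potential $V$ and $U_0$ solves the free equation. Therefore $b_V(W,\Psi)=-\int VU_0\Psi\,\rd m$ for $\Psi\in\HH^0$. Consider the form
$$b^\lambda(\Phi,\Psi)=\int\big(\lambda(\nabla_x\Phi\cdot\nabla_x\Psi+V\Phi\Psi)+\lambda^{-1}\partial_y\Phi\,\partial_y\Psi\big)\,\rd m .$$
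Since $V$ is admissible, $\re b^\lambda(\Psi,\overline\Psi)\geq c\min(\re\lambda,\re\lambda^{-1})\|\Psi\|^2$. By the Lax--Milgram lemma there is a unique $W^\lambda\in W+\HH^0$ with
$$b^\lambda(W^\lambda,\Psi)=-\lambda\int V(x)\,U(|x|;x,\lambda y)\,\Psi\,\rd m,\qquad\Psi\in\HH^0 .$$
The form and the right side are holomorphic in $\lambda$, and so is $W^\lambda$. For real $\lambda$, the function $W(x,\lambda y)$ solves this problem, because $V$ does not depend on $y$.

Let $|\lambda|=1$. On $\supp V$, $|x|$ is bounded above and below. By Lemma \ref{dual}, the right side has norm $O((\re\lambda)^{5/4-n/2})$. Coercivity costs one more factor $(\re\lambda)^{-1}$. The term $b^\lambda(W,\cdot)$ contributes $O((\re\lambda)^{-1})$ to $\|W^\lambda\|$, which is smaller as $n\geq3$.
\end{proof}

\subsection{Step 4: The second sheet}\label{step4}
Let $B$ be as in Theorem \ref{main}, and place the origin at a point of $\Sigma\cap\partial B$. By orthogonality, the center of $B$ lies in the tangent plane $\{x_n=0\}$. After a rotation,
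$$B=\{\mu(x)>w_0\},\qquad \mu(X)=x_1/|X|^2,$$
where $1/(2w_0)$ is the radius of $B$. Let $\widehat B=\{\mu(X)>w_0\}$ be the corresponding ball in $\R^{n+1}$. Define
$$z(w)=\frac{we_1+\frac\kappa2e_n}{w^2+\kappa^2/4},\qquad \re w>0 .$$
For real $w$ this is a point of $\Sigma$, and $z(w_0)\in\Sigma\cap\partial B$. We continue along the half-line
$$\ell=\{w_0-it:\ t\geq0\},$$
on which $z(w)\to0$ as $t\to\infty$. Note that $z(w)^2=(w^2+\kappa^2/4)^{-1}$. The following is the main technical result of this article.

\begin{thm}\label{sheet}
The function $w\mapsto k(z(w),0)$, defined for real $w$ near $w_0$, continues holomorphically along $\ell$. With $w=w_0-i/\eps$, the continuation satisfies
$$\lim_{\eps\to0^+}\eps^{n-1}\Big(k(z(w),0)-(w^2+\kappa^2/4)^{n/2}\Big)=C_{n,\alpha}\int_BV(x)\,\frac{\mathrm e^{2i\alpha\vartheta(x,0)}}{x_1^{n-1}}\,\rd x,$$
where $C_{n,\alpha}\neq0$ depends only on $n$ and $\alpha$.
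\end{thm}

\begin{proof}
Choose the cutoff $\chi$ equal to $1$ near the sphere $\partial\widehat B$. This is possible as $\partial B\subset N$. For real $w$ near $w_0$, formula \eqref{kformula} gives
$$k(z(w),0)-(w^2+\kappa^2/4)^{n/2}=-c_*^{-1}\big(I(w)+R(w)\big),$$
where
\begin{align*}
I(w)&=\int_{B\times\R_+}V\,U_{z(w)}\widetilde U_0\,\rd m,\\
R(w)&=\omega_{z(w)}(\chi,\widetilde U_0)+\int V(x)\big(\chi(X)-1_B(x)\big)U_{z(w)}\widetilde U_0\,\rd m .
\end{align*}
Let $\beta(X)$ be the length of the component of $X/|X|^2-\frac\kappa2e_n$ orthogonal to $e_1$. A direct computation shows that
\begin{equation}\label{distance}
(X-z(w))^2=|X|^2\,\frac{(\mu(X)-w)^2+\beta(X)^2}{w^2+\kappa^2/4}.
\end{equation}
For $w\in\ell$ this can vanish only if $\mu(X)=w_0$, that is, if $X\in\partial\widehat B$.

\emph{The remainder.} The integrands in $R$ vanish near $\partial\widehat B$, and $0\in\partial\widehat B$. As $z(w)$ is bounded on $\ell$ and tends to $0$, we have $|(X-z(w))^2|\geq c(1+|X|)^2$ on their supports, uniformly for $w$ near $\ell$. Thus $|X-z(w)|^{-n}$ and its $X$-gradient continue along $\ell$, and both are $O((1+|X|)^{-n})$. By \eqref{hardy} and the growth bound for $\Theta$, the function $R$ is holomorphic near $\ell$ and bounded on $\ell$.

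\emph{Continuation of $I$.} Let $Z=B\cap\supp V$. It is compact, and $\min_Z\mu>w_0$. For $x\in Z$, the distance $|x-z(w)|$ continues along $\ell$ as
$$s(x,w)=|x|\,\frac{\sqrt{(\mu(x)-w)^2+\beta(x)^2}}{\sqrt{w^2+\kappa^2/4}} .$$
On $\ell$, the numerator has argument in $[0,\pi/2)$ and the denominator has argument in $(-\pi/2,0]$. Hence $0\leq\arg s<\pi$. For $w=w_0-i/\eps$ we have $z(w)=i\eps e_1+O(\eps^2)$, and so, uniformly on $Z$,
\begin{equation}\label{sasym}
s(x,w)=-|x|\big(1-i\eps\mu(x)+O(\eps^2)\big).
\end{equation}
It follows that for small $\eps$,
$$0\leq\arg s(x,w_0-it)\leq\pi-w_0\eps\qquad\text{for }x\in Z,\ 0\leq t\leq1/\eps .$$
We put $\theta=w_0/2$ and $\lambda_\eps=i\mathrm e^{-i\theta\eps}$. Then $|\arg(\lambda_\eps/s)|\leq\pi/2-\theta\eps$ on this part of $\ell$.

Now consider
$$I(w,\lambda)=\lambda^{2-2\alpha}\int_{Z\times\R_+}V(x)\,U(s(x,w);x,\lambda y)\big(U(|x|;x,\lambda y)+W^\lambda\big)\,\rd m .$$
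It is holomorphic where $\re\lambda>0$ and $\re(\lambda/s(x,w))>0$ for all $x\in Z$. For real $w$ near $w_0$ and $\lambda>0$, the substitution $y\mapsto\lambda y$ shows that $I(w,\lambda)=I(w)$. For such $w$, this identity extends to $\re\lambda>0$. Therefore $I(w,\lambda_\eps)$ is the holomorphic continuation of $I$ along $\ell$ up to the point $w_0-i/\eps$. As $\eps$ is arbitrarily small, the first assertion is proved.

\emph{The singularity.} Let $w=w_0-i/\eps$ and $\lambda=\lambda_\eps$. By Lemmas \ref{dual} and \ref{scaling}, the term of $I(w,\lambda)$ which contains $W^\lambda$ is
$$O\big(\eps^{\frac54-\frac n2}\,\eps^{\frac14-\frac n2}\big)=O\big(\eps^{\frac32-n}\big).$$
It does not contribute to the limit. The other term is
$$\lambda^{2-2\alpha}\int_Z\frac{V(x)}{s^n|x|^n}\int_0^\infty\Theta(x,\lambda y)^2\Big(1+\frac{\lambda^2y^2}{|x|^2}\Big)^{-\frac n2}\Big(1+\frac{\lambda^2y^2}{s^2}\Big)^{-\frac n2}y^{1-2\alpha}\,\rd y\,\rd x .$$
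By \eqref{lower}, the region $y\notin[|x|/2,2|x|]$ contributes $O(1)$. In the remaining region we substitute $y=|x|(1+\eps t)$. For fixed $t$, \eqref{sasym} gives
\begin{align*}
1+\lambda^2y^2/|x|^2&=2i\eps\,(\theta+it)+O(\eps^2),\\
1+\lambda^2y^2/s^2&=-2i\eps\,(\mu-\theta-it)+O(\eps^2).
\end{align*}
Here $\theta>0$ and $\mu-\theta>0$. The leading terms lie in the upper and lower half-plane, respectively, and the phases from $\pm i$ cancel in the product of the principal powers. By \eqref{lower}, $\eps^n$ times the integrand is dominated by $C(1+|t|)^{-n}$. We may therefore pass to the limit, using \eqref{thetalimit} and Cauchy's beta integral
$$\int_\R(\theta+it)^{-\frac n2}(\mu-\theta-it)^{-\frac n2}\,\rd t=\frac{2\pi\,\Gamma(n-1)}{\Gamma(n/2)^2}\,\mu^{1-n}.$$
The powers of $|x|$ combine to $|x|^{2-2n}$, and $|x|^{2-2n}\mu^{1-n}=x_1^{1-n}$. Hence
$$\lim_{\eps\to0^+}\eps^{n-1}I(w)=(-1)^n\mathrm e^{i\pi(1-\alpha)}\,\frac{2^{1-n-2\alpha}\pi\,\Gamma(n-1)}{\Gamma(n/2)^2}\int_ZV(x)\,\frac{\mathrm e^{2i\alpha\vartheta(x,0)}}{x_1^{n-1}}\,\rd x .$$
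Division by $-c_*$ gives the theorem.
\end{proof}

\section{Determination of the potential}\label{sec:det}

It remains to show that the integrals \eqref{transform} determine $V$ in $B$. We keep the coordinates of Subsection \ref{step4} and write $H=\{x\in\R^n:x_1>0\}$, so that $B\subset H$.

\subsection{Injectivity of the transform}

\begin{prop}\label{injective}
Let $v\in L^\infty(\R^n)$ have compact support in $H$. Suppose that
\begin{equation}\label{vanish}
\int v(x)\,\frac{\mathrm e^{2i\alpha\vartheta(x,z)}}{(e\cdot(x-z))^{n-1}}\,\rd x=0
\end{equation}
for all $(z,e)$ near $(0,e_1)$ in the unit tangent bundle of $\Sigma$. Then $v=0$.
\end{prop}

\begin{proof}
The group of rigid motions preserving $\Omega_0$ has the infinitesimal generators
$$Y_{jk}=x_j\partial_k-x_k\partial_j,\qquad X_j=(1-\kappa x_n)\partial_j+\kappa x_j\partial_n,\qquad j,k<n .$$
Fix a small open neighborhood $\mathcal O$ of the identity in this group. Let $\MM$ be the space of all $F\in C^\infty(H)$ such that $\int v\,(F\circ T)\,\rd x=0$ for all $T\in\mathcal O$. It is invariant under $Y_{jk}$ and $X_j$, and it is closed in $C^\infty(H)$ under locally uniform convergence. Put $g(x)=\mathrm e^{2i\alpha\vartheta(x,0)}$, a function of $|x'|$ and $x_n$. By \eqref{vanish}, $g\,x_1^{1-n}\in\MM$.

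\emph{Generating test functions.} We claim that for every $l\geq0$,
\begin{equation}\label{claim}
(1-\kappa x_n)^l\,g\,h\in\MM
\end{equation}
for all smooth $h=h(x')$ on $\{x_1>0\}$ which are homogeneous of degree $1-n-l$.

Let $\xi=(x_2,\dots,x_{n-1})/x_1$. For a multi-index $\gamma$ and $2\leq j<n$, we have $Y_{1j}g=0$ and
$$Y_{1j}\big(x_1^{1-n}\xi^\gamma\big)=x_1^{1-n}\big(\gamma_j\,\xi^{\gamma-e_j}+(n-1+|\gamma|)\,\xi^{\gamma+e_j}\big).$$
By induction, $g\,x_1^{1-n}\xi^\gamma\in\MM$ for all $\gamma$. The Weierstrass theorem gives \eqref{claim} for $l=0$.

Assume \eqref{claim} for some $l$, and let $G=(1-\kappa x_n)^lg$. Since $G$ is radial in $x'$, there is a function $G'$ with $X_jG=x_jG'$ for all $j<n$. If $\psi(x')$ is smooth and homogeneous of degree $-n-l$, then $\MM$ contains
$$X_1(G\,x_2\psi)-X_2(G\,x_1\psi)=(1-\kappa x_n)\,G\,(x_2\partial_1-x_1\partial_2)\psi .$$
Here we use $n\geq3$. Every smooth $h$ of degree $-n-l$ on $\{x_1>0\}$ is of the form $(x_2\partial_1-x_1\partial_2)\psi$, as one sees by integrating in the polar angle of $(x_1,x_2)$. This proves \eqref{claim} for $l+1$.

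\emph{Reduction to normal lines.} Each $x\in H$ can be written uniquely as $x=p+\tau\nu(p)$ with $p\in\Sigma\cap H$ and $\kappa\tau<1$. In these coordinates
$$x'=(1-\kappa\tau)p',\qquad 1-\kappa x_n=(1-\kappa\tau)(1-\kappa p_n),\qquad \rd x=(1-\kappa\tau)^{n-1}\rd\tau\,\rd S(p).$$
The functions $(1-\kappa x_n)/x_1$ and $\xi$ thus depend only on $p$, and they separate the points of $\Sigma\cap H$. By \eqref{claim} and the Stone--Weierstrass theorem, $g\,x_1^{1-n}\phi(p)\in\MM$ for every smooth $\phi$. The factor $x_1^{1-n}$ cancels the $\tau$-dependence of the Jacobian. Applying this for each $T\in\mathcal O$, with $z=T^{-1}0$, we obtain
\begin{equation}\label{lines}
\int v(p+\tau\nu(p))\,\mathrm e^{2i\alpha\vartheta(p+\tau\nu(p),z)}\,\rd\tau=0
\end{equation}
for each $z\in\Sigma$ near $0$ and almost every $p$. Using a countable dense set of $z$ and continuity, we may take the exceptional set of $p$ independent of $z$.

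\emph{Moments.} Fix $p\in\Sigma\cap H$ outside this set. Then
$$\vartheta(p+\tau\nu(p),z)=\vartheta(p,z)-\arctan\frac t\sigma,\qquad t=\frac{\tau}{2-\kappa\tau},\quad\sigma=\frac{|p-z|}{\sqrt{4-\kappa^2|p-z|^2}} .$$
For $\kappa=0$ this is immediate. For $\kappa>0$ it is the law of tangents in the triangle formed by $z$, $p+\tau\nu(p)$ and the center of $\Omega_0$. Let $v_p(t)=v(p+\tau\nu(p))\,\rd\tau/\rd t$, a bounded function with compact support. As $z$ varies, $\sigma$ covers an interval, on which \eqref{lines} becomes
$$\int v_p(t)\Big(\frac{1-it/\sigma}{1+it/\sigma}\Big)^{\alpha}\rd t=0 .$$
The left side is real analytic in $\sigma>0$, so it vanishes for all $\sigma>0$. Write
$$\Big(\frac{1+\zeta}{1-\zeta}\Big)^\alpha=\exp\Big(2\alpha\sum_{j\text{ odd}}\frac{\zeta^j}{j}\Big)=\sum_{j\geq0}a_j(\alpha)\zeta^j .$$
All $a_j(\alpha)$ are positive, as also shown in \cite[Corollary 3.2]{gg26}. Expanding in $1/\sigma$ gives $\int t^jv_p(t)\,\rd t=0$ for all $j\geq0$. Hence $v_p=0$ for almost every $p$, and $v=0$.
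\end{proof}

\subsection{Proof of the main results}

\begin{proof}[Proof of Theorem \ref{main}]
Let $k_1,k_2$ be the kernels from Proposition \ref{kernel}, and let $\Sigma_0$ be the component of $\Sigma\cap N$ containing $\Sigma\cap\partial B$. By hypothesis, $k_1=k_2$ on $\Gamma\times\Gamma'$ off the diagonal. Since $n\geq3$, the set $\Sigma_0$ remains connected when a point is removed. Analytic continuation, first in one variable and then in the other, shows that $k_1=k_2$ on $\Sigma_0\times\Sigma_0$ off the diagonal.

Let $\rho$ be the radius of $B$. For $(z,e)$ near $(0,e_1)$ in the unit tangent bundle of $\Sigma$, consider the ball with center $z+\rho e$ and radius $\rho$. Its boundary is orthogonal to $\Sigma$, lies in $N$, passes through $z$ and meets $\Sigma$ within $\Sigma_0$. The ball contains the same part of $\supp V_j$ as $B$. We apply Theorem \ref{sheet} to this ball and to both kernels. The two continuations agree, so \eqref{vanish} holds for $v=(V_1-V_2)1_B$. Proposition \ref{injective} gives $v=0$.
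\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Let $V_1,V_2$ belong to the given class. In case (a), take for $B$ a ball centered at $0$ which contains both supports and the compact set. In case (b), take $B=B_r$ with $r<R$ close to $R$. In case (c), we may assume that $\Omega=B_R$ and that the hyperplane is $\{x_1=0\}$. For $L>R$, the balls
$$B^\pm=\{|x|^2+R^2<\pm2Lx_1\}$$
have boundaries orthogonal to $\partial\Omega$, and they exhaust the half-spaces $\{\pm x_1>0\}$ as $L\to\infty$. For large $L$, both supports lie in $B^+\cup B^-$. Theorem \ref{main} applies to each of the two balls.
\end{proof}

\begin{remark}\label{limits}
The vanishing of $V$ near $\partial B$ is used in an essential way. By \eqref{distance}, the sphere $\partial B$ is where the complex light cones of the points $z(w)$, $w\in\ell$, meet the real space. A ball orthogonal to a sphere never contains the center of that sphere. So when $\Omega$ is a ball, our argument does not reach a potential whose support surrounds the center. It also leaves open the case $n=2$, where \eqref{transform} depends on only one real parameter.
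\end{remark}

\end{document}
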